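\documentclass{amsart}
\usepackage{amsfonts,amssymb,enumerate}

\newcommand{\del}{\partial}
\newcommand{\grad}{\nabla}
\newcommand{\gradt}{\nabla^{\mathrm t}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
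\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title[Perturbations of Lipschitz inviscid flows]{Stochastic and viscous perturbations\\ of Lipschitz inviscid flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the stochastic Lagrangian formulation of the periodic Navier-Stokes equations has Lipschitz solutions, with bound and existence time independent of the viscosity, if and only if the Euler equations have a Lipschitz solution with the same data. The inviscid limit then holds in $L^\infty$ at the optimal rate $\sqrt{\nu t}$. We prove the same for the Navier-Stokes equations in smooth bounded domains with Navier boundary conditions. No H\"older, Besov or conormal regularity of the gradient is assumed. For small viscosity the estimates last as long as the Euler solution does, provided the dimension is two or the Euler solution is $C^1$.
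\end{abstract}
\maketitle

\section{Introduction}

The velocity $u$ of an ideal incompressible fluid obeys the Euler equations
\begin{equation}\label{e:euler}
\del_t u + (u\cdot\grad)u + \grad p = 0,\qquad \grad\cdot u = 0,
\end{equation}
while the velocity $u_\nu$ of a fluid of viscosity $\nu>0$ obeys the Navier-Stokes equations
\begin{equation}\label{e:ns}
\del_t u_\nu + (u_\nu\cdot\grad)u_\nu - \nu\Delta u_\nu + \grad p_\nu = 0,\qquad \grad\cdot u_\nu = 0 .
\end{equation}
We give both the same initial data $u_0$, and ask when $\grad u_\nu$ stays bounded, uniformly in $\nu$, on a time interval that does not shrink as $\nu\to0$.

With periodic boundary conditions, Iyer \cite{iyer} approached this question through the system
\begin{gather}
\label{e:X} dX = u_\nu(X,t)\,dt + \sqrt{2\nu}\,dB,\qquad X(a,0)=a,\\
\label{e:weber} A = X^{-1},\qquad u_\nu = \E\,\PP\big[(\gradt A)\,(u_0\circ A)\big],
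\end{gather}
in which $B$ is a Brownian motion, $A$ is the inverse of $X$ in the space variable, and $\PP$ is the Leray-Hodge projection. Constantin and Iyer \cite{ci} showed that this system is equivalent to \eqref{e:ns}. The main theorem of \cite{iyer} gives an existence time and bounds independent of $\nu$ for $u_0\in C^{k+1,\alpha}$ with $k\ge1$; the case $k=0$ is stated in a remark. Convergence to $u$ is obtained in $C^{k,\alpha}$ at the rate $\sqrt{\nu t}$, and the extension of this to domains with boundary is left open. A representation formula for no-slip boundaries was later found in \cite{ci2}. For a fixed viscosity the stochastic system can be solved with Sobolev data \cite{zhang}.

Without boundaries, uniform estimates are now known in Besov spaces down to the endpoint $B^1_{\infty,1}$, by work of Guo, Li and Yin \cite{gly}, and for vortex patches, by work of Danchin \cite{danchin} and Hmidi \cite{hmidi}. Sharp rates for patches are in \cite{ad,masmoudi}. Constantin \cite{const} proved that for small $\nu$ the viscous solution lives as long as a given smooth Euler solution.

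In a domain with Navier boundary conditions, convergence in $L^2$ was proved in \cite{cmr,ip}, and for vortex patches in \cite{jw}. Iftimie and Sueur \cite{is} showed that a boundary layer of width and amplitude $\sqrt\nu$ forms. In general this rules out a uniform bound in $C^{1,\alpha}$. Masmoudi and Rousset \cite{mr} nevertheless obtained a uniform Lipschitz bound for short time, assuming seven conormal derivatives of $u_0$ and six of $\grad u_0$ in $L^2$, and one of $\grad u_0$ in $L^\infty$. In the half space, Ayd{\i}n and Kukavica \cite{ak} lowered the number of conormal derivatives of $u_0$ to four, with the rate $\nu^{1/5}$ in $L^\infty$, and Ayd{\i}n \cite{aydin} lowered it to three. For other rates we refer to \cite{xx} and to the survey in \cite{ak}.\smallskip

Each of these Lipschitz bounds is obtained by propagating, uniformly in $\nu$, some regularity beyond the Lipschitz norm. In this paper we show that no such regularity is needed. A uniform Lipschitz bound produces a Lipschitz solution of \eqref{e:euler} by compactness. We prove that this necessary condition is also sufficient, both on the torus and in bounded domains with Navier conditions.

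The proof works at the length $\delta=\sqrt{\nu t}$. Below this length diffusion smooths the vorticity, and the $C^{1/2}$ norm of $\grad u_\nu$ is $O(\delta^{-1/2})$. Above it we regard $u_\nu$ as a solution of the Euler equations with force $\nu\Delta u_\nu$, and an inviscid estimate shows that $u_\nu-u$ is $O(\delta^{3/2})$ in a norm of order $-\frac12$. Interpolation then gives $\grad(u_\nu-u)=O(1)$ and $u_\nu-u=O(\delta)$, with no logarithmic loss.

Several ingredients are borrowed. The integration by parts in Lemma \ref{l:ibp} is an Eulerian relative of the one used for the Weber operator in \cite{iyer}. Comparing solutions in a Besov norm of low order is a standard device \cite{bcd}, and splitting at the length $\sqrt{\nu t}$ is familiar from work on rates such as \cite{ad,masmoudi}. We correct the vorticity so that its tangential part vanishes on the boundary as in \cite{mr}, and the profile equation \eqref{e:profile} is that of \cite{is}, written along trajectories.\smallskip

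Section \ref{s:results} contains the statements. The inviscid estimate is proved in section \ref{s:weak}, and the smoothing estimate in section \ref{s:parabolic}. We combine them in section \ref{s:local} to get local existence. Section \ref{s:global} extends the bounds to the whole lifespan of the Euler solution, and shows that the rate is optimal.

\section{Notation and statement of results}\label{s:results}

Throughout, $d\in\{2,3\}$, and $\Omega$ is either $\T^d=\R^d/\Z^d$ or a bounded connected open subset of $\R^d$ with $C^\infty$ boundary. Let $\rho$ be the distance to $\del\Omega$, and let $n$ be a smooth field on $\Ob$ equal to $\grad\rho$ near $\del\Omega$. Thus $n$ is the \emph{inward} normal. On the torus we put $\rho=\infty$ and $n=0$, and ignore all boundary conditions. When $d=2$, we compute curls and cross products by viewing fields as $\R^3$-valued and independent of $x_3$.

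We write $(\grad v)_{ij}=\del_jv_i$ and $\norm{f}_\Lip=\norm{f}_\infty+\norm{\grad f}_\infty$. The H\"older seminorm of order $\frac12$ is $|\cdot|_{1/2}$, and the norms of $C^{1/2}$ and $C^{1,1/2}$ are $\norm{\cdot}_{1/2}$ and $\norm{\cdot}_{1,1/2}$. We let $\osc_r f$ be the essential supremum of $|f(x)-f(y)|$ over $|x-y|\le r$. A vector field is \emph{admissible} if it is divergence free and tangent to $\del\Omega$.

We fix a friction coefficient $\kappa\ge0$, and supplement \eqref{e:ns} with the Navier conditions
\begin{equation}\label{e:navier}
u_\nu\cdot n=0,\qquad \big[(\grad u_\nu+\gradt u_\nu)n\big]_{\mathrm{tan}}=\kappa u_\nu\qquad\text{on }\del\Omega .
\end{equation}
The data $u_0$ is always Lipschitz and admissible. It need not satisfy the second condition in \eqref{e:navier}. We denote by $T_\nu$ the lifespan of the strong solution $u_\nu$ (see (F1) below). Unless we say otherwise, $c$ and $C$ are positive constants depending only on $\Omega$ and $\kappa$.

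A \emph{Lipschitz Euler solution on $[0,T]$ with bound $M$} is an admissible field $u\in C(\Ob\times[0,T])$ such that $u(0)=u_0$, $\sup_t\norm{u(t)}_\Lip\le M$, and $\del_tu+\PP(u\cdot\grad u)=0$. A \emph{solution of \eqref{e:X}--\eqref{e:weber}} on $[0,T]$ is a continuous field $u_\nu$ with $\int_0^T\norm{\grad u_\nu}_\infty<\infty$ for which \eqref{e:weber} holds in $L^2$ at every time.

\begin{theorem}\label{t:stoch}
Let $\Omega=\T^d$, and let $u_0$ be Lipschitz and divergence free. The following are equivalent.
\begin{enumerate}[\upshape(i)]
\item There is a Lipschitz Euler solution on some interval $[0,T]$, $T>0$.
\item There are $T',U>0$ such that, for every $\nu>0$, the system \eqref{e:X}--\eqref{e:weber} has a solution on $[0,T']$ with $\sup_t\norm{u_\nu(t)}_\Lip\le U$.
\end{enumerate}
If the solution $u$ in {\upshape(i)} has bound $M$, one may take $T'=\min\{T,c/M\}$ and $U=CM$. The solution $u_\nu$ is unique, solves \eqref{e:ns}, and satisfies
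\begin{equation*}
\norm{u_\nu(t)-u(t)}_\infty\le CM\sqrt{\nu t},\qquad 0\le t\le T'.
\end{equation*}
\end{theorem}

Condition (i) holds for data in $C^{1,\alpha}$, and more generally in $B^1_{\infty,1}$ \cite{bcd}. It is not automatic, because the Euler equations are ill posed in the Lipschitz class \cite{bl,em}. We deduce Theorem \ref{t:stoch} from the next result, which allows boundaries.

\begin{theorem}\label{t:local}
Let $u$ be a Lipschitz Euler solution in $\Omega$ on $[0,T]$ with bound $M$. Let $\nu>0$ and $T'=\min\{T,c/M,c/\nu\}$. Then $T_\nu>T'$, and
\begin{equation*}
\norm{u_\nu(t)}_\Lip\le CM,\qquad \norm{u_\nu(t)-u(t)}_\infty\le CM\sqrt{\nu t},\qquad 0\le t\le T'.
\end{equation*}
Conversely, if along a sequence $\nu\to0$ the solutions $u_\nu$ exist on $[0,T]$ and satisfy $\norm{u_\nu(t)}_\Lip\le U$ there, then there is a Lipschitz Euler solution on $[0,T]$.
\end{theorem}

In two cases the restriction $t\le c/M$ can be removed.

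\begin{theorem}\label{t:global}
Let $u$ be a Lipschitz Euler solution in $\Omega$ on $[0,T]$ with bound $M$. Assume that
\begin{enumerate}[\upshape(a)]
\item $d=2$, or
\item $\grad u$ is continuous on $\Ob\times[0,T]$.
\end{enumerate}
Then there are $U=U(\Omega,\kappa,M,T)$ and $\nu_0>0$ such that for $\nu\le\nu_0$ we have $T_\nu>T$ and
\begin{equation}\label{e:global}
\norm{u_\nu(t)}_\Lip\le U,\qquad \norm{u_\nu(t)-u(t)}_\infty\le U\sqrt{\nu t},\qquad 0\le t\le T.
\end{equation}
In case {\upshape(a)}, $\nu_0$ depends only on $\Omega,\kappa,M,T$. In case {\upshape(b)} we also have
\begin{equation}\label{e:c1}
|\grad(u_\nu-u)|+\frac{|u_\nu-u|}{\sqrt{\nu t}}\le U e^{-\rho/\sqrt{\nu t}}+o(1)
\end{equation}
as $\nu\to0$, uniformly on $\Ob\times(0,T]$.
\end{theorem}

Admissible $C^{1,\alpha}$ data in a bounded domain launch a $C^{1,\alpha}$ Euler solution \cite{koch,gst}. So for any $\alpha>0$, case (b) applies on every compact subinterval of its lifespan. This answers, for Navier conditions, the question about boundaries raised in \cite{iyer}. Theorem \ref{t:local} also applies to the vortex patches in bounded domains constructed in \cite{depauw,dutrifoy}. On the torus, \eqref{e:c1} says that every $C^1$ Euler solution is the $C^1$ limit of the viscous solutions. We do not treat the no-slip condition, under which uniform convergence is impossible unless $u$ vanishes on $\del\Omega$.

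\begin{prop}\label{p:sharp}
The rate $\sqrt{\nu t}$ is optimal. More precisely:
\begin{enumerate}[\upshape(i)]
\item On $\T^d$ there is a steady Lipschitz Euler solution with $\norm{u_\nu(t)-u(t)}_\infty\ge c\sqrt{\nu t}$ whenever $\nu t\le1$.
\item In case {\upshape(b)} of Theorem \ref{t:global}, $\liminf_{\nu\to0}\nu^{-1/2}\norm{u_\nu(t)-u(t)}_\infty>0$ at every $t\in(0,T]$ at which $u(t)$ violates \eqref{e:navier}.
\end{enumerate}
\end{prop}

For instance, (ii) applies to the rigid rotation of a ball when $\kappa>0$.

\begin{rem}\label{r:scaling}
One case is left open: $d=3$, $\grad u$ discontinuous, and $t>c/M$. There is a reason for this. On $\T^d$ and for $m\in\mathbb N$, the rescaling
\begin{equation}\label{e:scaling}
u(x,t)\mapsto m^{-1}u(mx,t),\qquad \nu\mapsto m^{-2}\nu
\end{equation}
preserves the equations and the lifespans, and does not increase $M$. If case (a) of Theorem \ref{t:global} held as stated on $\T^3$, it would therefore give $T_\nu>T$ for \emph{all} $\nu>0$. In particular every smooth steady Euler flow, however large, would launch a global smooth solution of the three dimensional Navier-Stokes equations for every viscosity.
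\end{rem}

Besides linear elliptic and parabolic theory with smooth coefficients, we use the following known facts. We write $\QQ=\Id-\PP$.
\begin{enumerate}[(F1)]
\item There is a unique maximal strong solution $u_\nu\in C([0,T_\nu),W^{1,6})$ of \eqref{e:ns}, \eqref{e:navier} with data $u_0$. It is smooth on $\Ob\times(0,T_\nu)$, and $t^{1/2}\norm{u_\nu(t)}_{W^{2,6}}$ is bounded near $t=0$. If $T_\nu<\infty$, then $\norm{u_\nu(t)}_{W^{1,6}}$ is unbounded as $t\to T_\nu$. This is the semilinear theory of \cite[Ch.~3]{henry}. It applies because the shifted Stokes operator on $\PP L^6$ is sectorial, has domain in $W^{2,6}$, and has a square root with domain $W^{1,6}\cap\PP L^6$ \cite{pw}.
\item $\QQ$ is bounded on $L^2$, on $C^{1/2}$, and on $W^{1,p}$ for $1<p<\infty$. Admissible fields satisfy $\norm{v}_{1,1/2}\le C(\norm{\curl v}_{1/2}+\norm{v}_\infty)$. See \cite{adn}.
\item The Dirichlet, Neumann and periodic Green functions of the Laplacian satisfy $|\grad_x^i\grad_y^j\mathcal G(x,y)|\le C|x-y|^{2-d-i-j}$ for $1\le i+j\le3$. See \cite{kras}.
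\end{enumerate}

\section{A weak norm and inviscid bounds.}\label{s:weak}

Here we introduce a norm in which Lipschitz solutions of the Euler equations are stable. It is a version of the $B^{-1/2}_{\infty,\infty}$ norm, with test functions that need not vanish on the boundary.

\begin{defn}
For $r>0$, an \emph{$r$-bump} is a Lipschitz function $\phi$ on $\Ob$ whose support has diameter at most $r$, and which satisfies $\norm{\phi}_\infty+r\,\Lip(\phi)\le1$, where $\Lip(\phi)$ is the Lipschitz constant. For $f\in L^1(\Omega)$ we set
\begin{equation*}
\norm{f}_*=\sup\Big\{r^{\frac12-d}\Big|\int_\Omega f\phi\Big|\;:\; r>0,\ \phi\text{ an $r$-bump}\Big\}.
\end{equation*}
\end{defn}

For $x\in\Ob$ and $0<r\le1$, we fix a nonnegative $\vartheta_{x,r}\in C_c^\infty(\Omega)$ with integral one, supported within distance $r$ of $x$, and with $|\grad^j\vartheta_{x,r}|\le Cr^{-d-j}$ for $j\le2$. We will often use that points $x,y\in\Ob$ are joined by a path in $\Ob$ of length at most $C|x-y|$.

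\begin{lemma}\label{l:basic}
The norm $\norm{\cdot}_*$ has the following properties.
\begin{enumerate}[\upshape(a)]
\item If $\Phi$ is a measure preserving bijection of $\Ob$, and $\Phi,\Phi^{-1}$ have Lipschitz constant at most $L\ge1$, then $\norm{f\circ\Phi}_*\le L^{d+2}\norm{f}_*$.
\item If $q\in C^{1/2}\cap W^{1,1}$, then $\norm{\grad q}_*\le C|q|_{1/2}$.
\item $\norm{f}_*\le C\norm{f}_\infty$. If $|f|\le e^{-\rho/h}$ with $h>0$, then $\norm{f}_*\le Ch^{1/2}$.
\item If $f$ is Lipschitz and $0<r\le1$, then
\begin{align*}
\norm{\grad f}_\infty&\le Cr^{-3/2}\norm{f}_*+\osc_r\grad f,\\
\norm{f}_\infty&\le Cr^{-1/2}\norm{f}_*+Cr\norm{\grad f}_\infty .
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi$ be an $r$-bump. Then $L^{-2}\phi\circ\Phi^{-1}$ is an $Lr$-bump, which gives (a). For (b), subtract from $q$ its value at a point of the support of $\phi$ and integrate by parts. The interior term and the boundary term are both at most $Cr^{1/2}r^{d-1}|q|_{1/2}$. For (c), note that $\int|\phi|\le C\min\{r^d,1\}$ and $\int e^{-\rho/h}|\phi|\le Cr^{d-1}\min\{r,h\}$. For (d), compare $\grad f(x)$ with $\int\vartheta_{x,r}\grad f=-\int f\grad\vartheta_{x,r}$, and $f(x)$ with $\int\vartheta_{x,r}f$.
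\end{proof}

\begin{lemma}\label{l:leray}
If $f\in L^\infty$, then $\norm{\PP f}_*+\norm{\QQ f}_*\le C\norm{f}_*$.
\end{lemma}

\begin{proof}
We have $\QQ f=\grad q$ with $q(x)=\int_\Omega k(x,y)\cdot f(y)\,dy$, where $k=\grad_y\mathcal G$ and $\mathcal G$ is the Neumann or periodic Green function. By Lemma \ref{l:basic}(b) it is enough to bound $|q|_{1/2}$.

Join $x$ and $x'$ by a path of length $h\le C|x-x'|$. Let $\chi$ be a cutoff equal to $1$ within distance $4h$ of $x$ and to $0$ beyond distance $8h$, with $|\grad\chi|\le C/h$. We split $\chi k(x,\cdot)$ by a dyadic partition of unity centered at $x$. By (F3), the piece at distance $r\le Ch$ from $x$ is $Cr^{1-d}$ times a $Cr$-bump. The same holds for $\chi k(x',\cdot)$ around $x'$. By (F3) and the mean value theorem along the path, the piece of $(1-\chi)(k(x,\cdot)-k(x',\cdot))$ at distance $r\ge h$ from $x$ is $Chr^{-d}$ times a $Cr$-bump. Summing over dyadic $r$,
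\begin{equation*}
|q(x)-q(x')|\le C\norm{f}_*\Big(\sum_{r\le Ch}r^{1/2}+\sum_{r\ge h}hr^{-1/2}\Big)\le Ch^{1/2}\norm{f}_* .\qedhere
\end{equation*}
\end{proof}

Multiplication by a bounded function is not continuous in $\norm{\cdot}_*$. The product we need is better behaved, because we can integrate by parts.

\begin{lemma}[Integration by parts]\label{l:ibp}
If $a$ and $w$ are Lipschitz and admissible, then
\begin{equation*}
\QQ(a\cdot\grad w)=\QQ(w\cdot\grad a)\qquad\text{and}\qquad \norm{w\cdot\grad a}_*\le C\norm{\grad a}_\infty\norm{w}_* .
\end{equation*}
\end{lemma}

\begin{proof}
For $q\in C^\infty(\Ob)$ we have $\int(a\cdot\grad w)\cdot\grad q=-\int a_iw_j\del_i\del_jq$. This is symmetric in $a$ and $w$, which proves the identity.

Call $\phi$ a \emph{smooth $r$-bump} if it is smooth on the ambient space, its support has diameter at most $r$, and $|\grad^j\phi|\le r^{-j}$ for $j\le2$. For such $\phi$, and $x_0\in\Ob$ in its support,
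\begin{equation*}
\int_\Omega\phi\,w\cdot\grad a=-\int_\Omega(a-a(x_0))\,w\cdot\grad\phi .
\end{equation*}
Each entry of $(a-a(x_0))\otimes\grad\phi$ is $C\norm{\grad a}_\infty$ times an $r$-bump. So the integral is at most $Dr^{d-1/2}$, where $D=C\norm{\grad a}_\infty\norm{w}_*$.

Now let $\phi$ be any $r$-bump. Using a fixed partition of unity we may assume $r\le\frac1{100}$. Extend $\phi$ to the ambient space, enlarging its bounds and the diameter of its support by at most a constant factor. Let $\phi_k$ be its mollification at scale $r_k=2^{-k}r$, and put $\phi_{-1}=0$. Then $\phi=\sum_{k\ge0}(\phi_k-\phi_{k-1})$ uniformly, and $|\grad^j(\phi_k-\phi_{k-1})|\le C2^{-k}r_k^{-j}$ for $j\le2$. Hence $\phi_k-\phi_{k-1}$ is $C2^{-k}$ times a sum of at most $C2^{kd}$ smooth $r_k$-bumps, and
\begin{equation*}
\Big|\int_\Omega\phi\,w\cdot\grad a\Big|\le CD\sum_{k\ge0}2^{-k}2^{kd}r_k^{d-1/2}\le CDr^{d-1/2}.\qedhere
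\end{equation*}
\end{proof}

\begin{lemma}\label{l:pressure}
If $a$ is Lipschitz and admissible, then $\norm{\QQ(a\cdot\grad a)}_{1/2}\le C\norm{a}_\Lip^2$. On each set of such fields bounded in $\norm{\cdot}_\Lip$, the map $a\mapsto\QQ(a\cdot\grad a)$ is uniformly continuous from $L^\infty$ to $L^\infty$.
\end{lemma}

\begin{proof}
If $a$ is smooth, then $\QQ(a\cdot\grad a)=\grad q$ with $\Delta q=\del_ia_j\del_ja_i$ and $\del_nq=-a\cdot(\grad n)a$. Therefore $\norm{\grad q}_{1/2}\le C\norm{\grad q}_{W^{1,6}}\le C\norm{a}_{W^{1,12}}^2$. By (F2), every admissible $W^{1,12}$ field is a limit of smooth admissible fields, and the bound follows. By Lemma \ref{l:ibp},
\begin{equation*}
\QQ(a\cdot\grad a)-\QQ(a'\cdot\grad a')=\QQ\big((a-a')\cdot\grad(a+a')\big).
\end{equation*}
So the map is Lipschitz in $L^2$ on such sets, and we interpolate with the $C^{1/2}$ bound.
\end{proof}

In particular, a Lipschitz Euler solution is Lipschitz in time as well.

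\begin{prop}\label{p:stab}
Let $a,\bar a,w$ be admissible and continuous on $\Ob\times[0,T]$, and locally Lipschitz on $\Ob\times(0,T]$. Assume that $I(t)=\int_0^t(\norm{\grad a}_\infty+\norm{\grad\bar a}_\infty)$ is finite, that $w(0)=0$, and that
\begin{equation*}
\del_tw+\PP(a\cdot\grad w+w\cdot\grad\bar a)=f .
\end{equation*}
Then $\norm{w(t)}_*\le Ce^{CI(t)}\int_0^t\norm{f(s)}_*\,ds$.
\end{prop}

\begin{proof}
By the identity in Lemma \ref{l:ibp},
\begin{equation*}
\del_tw+a\cdot\grad w=\QQ(w\cdot\grad a)-\PP(w\cdot\grad\bar a)+f .
\end{equation*}
By Lemmas \ref{l:leray} and \ref{l:ibp}, the right side has norm at most $CI'\norm{w}_*+\norm{f}_*$. The flow of $a$ from time $s$ to time $t$ preserves $\Ob$ and its measure, and is bi-Lipschitz with constant $e^{C(I(t)-I(s))}$. Integrating along this flow and using Lemma \ref{l:basic}(a),
\begin{equation*}
\norm{w(t)}_*\le\int_0^te^{C(I(t)-I(s))}\big(CI'(s)\norm{w(s)}_*+\norm{f(s)}_*\big)\,ds .
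\end{equation*}
Gronwall's lemma finishes the proof.
\end{proof}

\section{Diffusion and bounds at the viscous scale.}\label{s:parabolic}

In this section $v$ is an admissible field, smooth on $\Ob\times(0,T]$, such that
\begin{equation*}
\int_0^T\norm{v}_\Lip\,dt+T\sup_t\norm{v}_\infty\le\Lambda<\infty .
\end{equation*}
We assume $\nu T\le1$, and write
\begin{equation*}
\LL=\del_t+v\cdot\grad-\nu\Delta,\qquad \delta=\delta(t)=\sqrt{\nu t},\qquad \norm{f}_{(r)}=\norm{f}_\infty+r^{1/2}|f|_{1/2}.
\end{equation*}
The letter $\Gamma$ stands for any quantity of the form $Ce^{C\Lambda}$.

When $\Omega$ has a boundary, let $\sigma$ solve $-\Delta\sigma=1$ with $\sigma=0$ on $\del\Omega$. By Hopf's lemma $\sigma$ is comparable to $\rho$, and $|\grad\sigma|\ge c_1$ on $\{\sigma\le c_1\}$ for some $c_1>0$. Since $v\cdot\grad\sigma$ vanishes on $\del\Omega$,
\begin{equation}\label{e:tangent}
|v\cdot\grad\sigma|\le C\norm{v}_\Lip\,\sigma .
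\end{equation}
The first lemma uses Bernstein's method, with the usual weight for a non-convex boundary.

\begin{lemma}\label{l:scalar}
Let $s>0$, and let $\theta$ solve $\LL\theta=0$ for $t>s$, with homogeneous Dirichlet or Neumann conditions and $|\theta(s)|\le1$. Then $|\theta|\le1$ and $\norm{\grad\theta(t)}_\infty\le\Gamma/\delta(t-s)$.
\end{lemma}

\begin{proof}
By approximation in $L^2$ we may assume $\theta(s)\in C_c^\infty(\Omega)$. Then $\theta$ is smooth on $\Ob\times[s,T]$, and $|\theta|\le1$ by the maximum principle.

In the Dirichlet case we first bound $\grad\theta$ on $\del\Omega$. With $C$ as in \eqref{e:tangent}, put
\begin{equation*}
\ell(t)=2c_1\delta(t-s)\exp\Big(-C\int_s^t\norm{v}_\Lip\Big),\qquad y=\sigma/\ell .
\end{equation*}
Since $\erf''(y)=-2y\erf'(y)$, on $\{\sigma\le c_1\}$ we have
\begin{equation*}
\LL\erf(y)\ge y\erf'(y)\Big(-\frac{\ell'}{\ell}-C\norm{v}_\Lip+\frac{2\nu c_1^2}{\ell^2}\Big)\ge0 .
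\end{equation*}
The inequality $|\theta|\le2\erf(y)$ holds on $\del\Omega$. It holds on $\{\sigma=c_1\}$, where $y\ge\frac12$. It also holds for $t$ near $s$, because $\theta/\sigma$ is bounded and $2\erf(y)\ge\min\{1,y\}$. By comparison it holds on all of $\{\sigma\le c_1\}$. Hence $|\grad\theta|\le\Gamma/\delta(t-s)$ on $\del\Omega$.

In both cases let $q=|\grad\theta|^2$. Then
\begin{equation*}
\LL q\le2\norm{v}_\Lip\,q-2\nu|\grad^2\theta|^2,\qquad \LL\theta^2=-2\nu q .
\end{equation*}
In the Neumann case, differentiating $n\cdot\grad\theta=0$ along the tangent field $\grad\theta$ gives $|\del_nq|\le Cq$ on $\del\Omega$. With this $C$ let $m=e^{C'\sigma}$, where $C'=C/c_1$, so that $\del_n(mq)\ge0$. In the Dirichlet case and on the torus let $m=1$. The cross term $2\nu\grad m\cdot\grad q$ is bounded by $2\nu m|\grad^2\theta|^2+C\nu mq$, and so $\LL(mq)\le C(\norm{v}_\Lip+\nu)mq$. It follows that
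\begin{equation*}
F=\nu(t-s)\exp\Big(-C\int_s^t(\norm{v}_\Lip+\nu)\Big)mq+\norm{m}_\infty\theta^2
\end{equation*}
satisfies $\LL F\le0$ and $F(s)\le C$. On $\del\Omega$ we have $\del_nF\ge0$ in the Neumann case, and $F\le\Gamma$ in the Dirichlet case. The maximum principle gives $F\le\Gamma$.
\end{proof}

The vorticity leads to the mixed problem
\begin{equation}\label{e:mixed}
\LL\xi=g\ \text{ in }\Omega,\qquad \xi\times n=0,\quad n\cdot\del_n\xi=h\ \text{ on }\del\Omega,
\end{equation}
for an $\R^3$-valued $\xi$. This is a variational parabolic problem on the space $\mathcal V=\{\phi\in H^1:\phi\times n=0\text{ on }\del\Omega\}$, and the last condition is the natural one. For $0<s\le t$, let $S_{t,s}$ be its solution operator when $g=h=0$. It is a contraction on $L^2$.

\begin{lemma}\label{l:vector}
There is $\Gamma_0=Ce^{C\Lambda}$ such that, if $\Gamma_0\delta(T)\le1$, then
\begin{equation*}
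\norm{S_{t,s}f}_\infty\le\norm{f}_\infty\qquad\text{and}\qquad\norm{\grad S_{t,s}f}_\infty\le\frac{\Gamma}{\delta(t-s)}\norm{f}_\infty .
\end{equation*}
Moreover, if $R$ solves \eqref{e:mixed} for $t>s$ with $g=0$, $R(s)=0$ and $|h(t)|\le H\delta(t-s)^{-1/2}$, then $\norm{R(t)}_\infty\le\Gamma H\delta(t-s)^{1/2}$.
\end{lemma}

\begin{proof}
We may assume $f\in C_c^\infty(\Omega)$ and $|f|\le1$, so that $\xi=S_{t,s}f$ is smooth. Since $\LL|\xi|^2\le0$ and $\del_n|\xi|^2=0$, we have $|\xi|\le1$.

Because $\del_nn=0$, the function $\zeta=\xi\cdot n$ satisfies the Neumann condition. The field $\xi-\zeta n$ satisfies the Dirichlet condition. Applying $\LL$ to either of them gives a quantity bounded by $C(\norm{v}_\infty+\nu+\nu|\grad\xi|)$. By Lemma \ref{l:scalar} and Duhamel's formula,
\begin{equation*}
\norm{\grad\xi(t)}_\infty\le\frac{\Gamma}{\delta(t-s)}+\Gamma\int_s^t\frac{\norm{v(r)}_\infty+\nu+\nu\norm{\grad\xi(r)}_\infty}{\delta(t-r)}\,dr .
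\end{equation*}
The finite number $J=\sup_t\delta(t-s)\norm{\grad\xi(t)}_\infty$ thus satisfies $J\le\Gamma+\Gamma\delta(T)J$. This gives $J\le\Gamma$ when $\Gamma_0$ is large enough.

For the last claim write $\bar\delta=\delta(t-s)$. The function $\varphi=\bar\delta^{1/2}e^{-\sigma/\bar\delta}$ increases with $t$. Hence, by \eqref{e:tangent},
\begin{equation*}
\LL\varphi\ge-a(t),\qquad\text{where } a(t)=C\bar\delta^{1/2}\big(\norm{v}_\Lip+(t-s)^{-1}\big).
\end{equation*}
So $\Phi=c_1^{-1}H(\varphi+\int_s^ta)$ satisfies $\LL\Phi\ge0$ and $0\le\Phi\le\Gamma H\bar\delta^{1/2}$, with $-\del_n\Phi\ge|h|$ on $\del\Omega$. Let $\psi=(|R|-\Phi)_+$. Test the equation for $R$ with $\psi R/|R|\in\mathcal V$, test the inequality for $\Phi$ with $\psi$, and subtract. Since $\grad R:\grad(\psi R/|R|)\ge\grad|R|\cdot\grad\psi$, we get $\frac{d}{dt}\norm{\psi}_{L^2}^2\le0$. Thus $|R|\le\Phi$.
\end{proof}

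\begin{prop}\label{p:smooth}
Assume $\Gamma_0\delta(T)\le1$. Let $\xi\in C([0,T],L^2)$ solve \eqref{e:mixed} classically on $\Ob\times(0,T]$, with $|h(t)|\le H\delta(t)^{-1/2}$. Then
\begin{equation*}
\norm{\xi(t)}_{(\delta(t))}\le\Gamma\Big(\norm{\xi(0)}_\infty+\int_0^t\Big(\frac{t}{t-r}\Big)^{1/4}\norm{g(r)}_\infty\,dr+H\delta(t)^{1/2}\Big).
\end{equation*}
\end{prop}

\begin{proof}
For $0<s<t$ we have
\begin{equation}\label{e:duhamel}
\xi(t)=S_{t,s}\xi(s)+\int_s^tS_{t,r}g(r)\,dr+R_s(t),
\end{equation}
where $R_s$ solves \eqref{e:mixed} with $g=0$ and vanishes at time $s$. As $s\to0$, $S_{t,s}(\xi(s)-\xi(0))$ tends to zero in $L^2$. Lemma \ref{l:vector} therefore gives
\begin{equation}\label{e:sup}
\norm{\xi(t)}_\infty\le\norm{\xi(0)}_\infty+\int_0^t\norm{g}_\infty+\Gamma H\delta(t)^{1/2}.
\end{equation}

Let $|x-y|=\mu\delta(t)$. We must bound $\mu^{-1/2}|\xi(x,t)-\xi(y,t)|$, and by \eqref{e:sup} we may assume $\mu\le\frac12$. We use \eqref{e:duhamel} with $s=(1-\mu)t$, so that $\delta(t-s)=\mu^{1/2}\delta(t)$. By Lemma \ref{l:vector}, the increment of the first term between $x$ and $y$ is at most $\Gamma\mu^{1/2}\norm{\xi(s)}_\infty$. Interpolating the two bounds on $S_{t,r}$, the increment of the second is at most
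\begin{equation*}
\Gamma\int_s^t\Big(\frac{\mu\delta(t)}{\delta(t-r)}\Big)^{1/2}\norm{g(r)}_\infty\,dr=\Gamma\mu^{1/2}\int_s^t\Big(\frac{t}{t-r}\Big)^{1/4}\norm{g(r)}_\infty\,dr .
\end{equation*}
Finally, for $s<r\le t$ we have $|h(r)|\le2H\delta(t)^{-1/2}\le2\mu^{1/4}H\delta(r-s)^{-1/2}$. Hence $\norm{R_s(t)}_\infty\le\Gamma\mu^{1/2}H\delta(t)^{1/2}$. We add the three bounds and apply \eqref{e:sup} at time $s$.
\end{proof}

\section{Local existence uniformly in the viscosity.}\label{s:local}

We now prove Theorems \ref{t:local} and \ref{t:stoch}. From here on $v=u_\nu$ is the strong solution from (F1), and $\LL$ is the operator with drift $v$. By (F1) and the Sobolev and Gagliardo-Nirenberg inequalities, $v$ is continuous up to $t=0$, and for fixed $\nu$
\begin{equation}\label{e:qual}
\norm{v(t)}_\Lip=O(t^{-1/4}),\qquad\norm{v(t)}_{1,1/2}=O(t^{-1/2})\qquad\text{as }t\to0 .
\end{equation}
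Define a smooth matrix field $\BB$, and a quadratic map $\NN$, by
\begin{equation*}
\BB a=n\times(2\grad n+\kappa\Id)a,\qquad \NN(a)=-\BB\,\QQ(a\cdot\grad a)-(a\cdot\grad\BB)a .
\end{equation*}

\begin{lemma}\label{l:xi}
For $0<t<T_\nu$, the field $\xi=\curl v-\BB v$ satisfies
\begin{equation}\label{e:xi}
\norm{\LL\xi-(\curl v)\cdot\grad v-\NN(v)}_\infty\le C\nu\norm{v}_{1,1/2}.
\end{equation}
On $\del\Omega$ we have $\xi\times n=0$ and $|n\cdot\del_n\xi|\le C\norm{v}_\Lip$.
\end{lemma}

\begin{proof}
Let $\tau$ be tangent to $\del\Omega$. Differentiating $v\cdot n=0$ gives $n\cdot(\grad v)\tau=-\tau\cdot(\grad n)v$. Also $(\grad v-\gradt v)n=\curl v\times n$. So \eqref{e:navier} says that $\curl v\times n=(2\grad n+\kappa\Id)v$, that is, $\xi\times n=0$. As $\xi$ is normal on $\del\Omega$, there we have
\begin{equation*}
n\cdot\del_n\xi+(\xi\cdot n)\,\grad\cdot n=\grad\cdot\xi=-\grad\cdot(\BB v),
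\end{equation*}
which gives the bound on $n\cdot\del_n\xi$.

Next, $\xi\times n=0$ implies that $\curl\xi$ is admissible, so $\QQ\Delta v=-\QQ\curl(\BB v)$. Therefore
\begin{equation*}
\LL v=\QQ(v\cdot\grad v)+\nu\QQ\curl(\BB v),\qquad \LL\curl v=(\curl v)\cdot\grad v .
\end{equation*}
The expression inside the norm on the left of \eqref{e:xi} is thus
\begin{equation*}
\nu\big(2\,\del_k\BB\,\del_kv+(\Delta\BB)v-\BB\,\QQ\curl(\BB v)\big),
\end{equation*}
and we use that $\QQ$ is bounded on $C^{1/2}$.
\end{proof}

Let $u$ be a Lipschitz Euler solution on $[0,T]$ with bound $M$. For $0<t\le T$ with $t<T_\nu$, put
\begin{gather*}
K(t)=\max\Big\{M,\ \sup_{0<s\le t}\norm{v(s)}_\Lip\Big\},\qquad N(t)=\sup_{0<s\le t}\delta(s)^{1/2}\norm{v(s)}_{1,1/2},\\
\Lambda(t)=\int_0^tK(s)\,ds+t\sup_{s\le t}\norm{v(s)}_\infty .
\end{gather*}

\begin{prop}\label{p:apriori}
The functions $K$ and $N$ are finite and continuous. There is $C_0=C_0(\Omega,\kappa)\ge1$ such that, at any time $t$ with $C_0e^{C_0\Lambda(t)}\delta(t)\le1$,
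\begin{equation}\label{e:apriori}
K+N+\frac{\norm{v-u}_*}{\delta^{3/2}}+\frac{\norm{v-u}_\infty}{\delta}\le C_0e^{C_0\Lambda}\big(M+tK^2+\delta^{1/2}K\big).
\end{equation}
\end{prop}

\begin{proof}
We begin with two estimates valid while $\delta\le1$. The first comes from (F2):
\begin{equation}\label{e:schauder}
\delta^{1/2}\norm{v}_{1,1/2}\le C\big(\norm{\xi}_{(\delta)}+\delta^{1/2}\norm{v}_\Lip\big).
\end{equation}
For the second, note that $w=v-u$ solves
\begin{equation*}
\del_tw+\PP(v\cdot\grad w+w\cdot\grad u)=\nu\PP\Delta v .
\end{equation*}
By Lemmas \ref{l:leray} and \ref{l:basic}(b), the right side at time $s\le t$ has $\norm{\cdot}_*$ norm at most $C\nu\delta(s)^{-1/2}N(t)$. Also $\int_0^s\nu\delta^{-1/2}=\frac43\delta(s)^{3/2}$, and $\osc_{\delta(s)}\grad w(s)\le N(t)+2M$. We apply Proposition \ref{p:stab}, and then Lemma \ref{l:basic}(d) with $r=\delta(s)$. At every time $s\le t$ this gives
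\begin{equation}\label{e:w}
\frac{\norm{w}_*}{\delta^{3/2}}+\frac{\norm{w}_\infty}{\delta}+\norm{\grad w}_\infty\le C\exp\Big(C\int_0^t(\norm{\grad v}_\infty+M)\Big)\big(N(t)+M\big).
\end{equation}

By Lemmas \ref{l:xi} and \ref{l:pressure}, $\xi$ solves \eqref{e:mixed} with
\begin{equation}\label{e:data}
\norm{\xi(0)}_\infty\le CM,\qquad\norm{g}_\infty\le C\big(\norm{v}_\Lip^2+\nu\norm{v}_{1,1/2}\big),\qquad|h|\le C\norm{v}_\Lip .
\end{equation}
For fixed $\nu$, \eqref{e:qual} shows that $g=O(t^{-1/2})$ and $h=O(t^{-1/4})$. Proposition \ref{p:smooth}, applied on a short interval, then bounds $\norm{\xi}_{(\delta)}$ near $t=0$. So $N$ is finite by \eqref{e:schauder} and \eqref{e:qual}, and $K$ is finite by \eqref{e:w}. Both are continuous because $v$ is smooth for $t>0$.

Now we apply Proposition \ref{p:smooth} on $[0,t]$, with $\Lambda=\Lambda(t)$. By \eqref{e:data} we have $\norm{g(s)}_\infty\le C(K(t)^2+\nu\delta(s)^{-1/2}N(t))$, and we may take $H=CK(t)\delta(t)^{1/2}$. With \eqref{e:schauder} this yields
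\begin{equation*}
N\le\Gamma\big(M+tK^2+\delta^{3/2}N+\delta^{1/2}K\big).
\end{equation*}
If $C_0$ is large, our hypothesis implies that of Proposition \ref{p:smooth}, and also that $\Gamma\delta^{3/2}\le\frac12$. This bounds $N$. The other terms of \eqref{e:apriori} are then bounded by \eqref{e:w}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:local}]
Let $C_1=C_0e^{C_0}$. Choose $c$ so that $t\le T'$ implies
\begin{equation*}
tM\le\frac1{16C_1^2}\qquad\text{and}\qquad\delta(t)^{1/2}\le\frac1{4C_1}.
\end{equation*}
Suppose that $t\le T'$, $t<T_\nu$ and $tK(t)\le\frac1{4C_1}$. Then $\Lambda\le2tK\le1$, and \eqref{e:apriori} gives $K\le C_1M+\frac12K$. Hence
\begin{equation}\label{e:short}
K(t)\le2C_1M,
\end{equation}
and so $tK(t)\le\frac1{8C_1}$. Since $tK(t)$ is continuous and tends to zero with $t$, inequality \eqref{e:short} holds for all $t\le T'$ with $t<T_\nu$. By (F1), $T_\nu>T'$. The bound on $v-u$ is now part of \eqref{e:apriori}.

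For the converse, let $\phi\in C_c^\infty(\Omega)$ be divergence free. The functions $t\mapsto\int u_\nu\cdot\phi$ are uniformly Lipschitz, and such $\phi$ are dense in $\PP L^2$. The fields $u_\nu(t)$ lie in a compact subset of $C(\Ob)$. So a subsequence converges uniformly on $\Ob\times[0,T]$, and we can pass to the limit in the weak form of \eqref{e:ns}.
\end{proof}

To return to the stochastic system, we need the equivalence theorem of \cite{ci} for Lipschitz data. Since $X-\sqrt{2\nu}B$ solves an ODE, the maps $X_t$ and $A_t$ preserve measure, and their Lipschitz constants are bounded by the deterministic quantity $\exp\int_0^t\norm{\grad u_\nu}_\infty$.

\begin{lemma}\label{l:equiv}
On $\T^d$, the strong solution $v$ solves \eqref{e:X}--\eqref{e:weber} on $[0,t]$ for each $t<T_\nu$. Two solutions of \eqref{e:X}--\eqref{e:weber} on a common interval coincide.
\end{lemma}

\begin{proof}
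By \eqref{e:qual}, $\norm{\grad v}_\infty$ is integrable at $0$. Fix $0<s<t<T_\nu$. Let $X_{s,r}$ be the flow of \eqref{e:X} started at time $s$, and $A_{s,r}$ its inverse. Given a smooth divergence free $\phi$, solve
\begin{equation*}
\del_r\varphi+v\cdot\grad\varphi-\varphi\cdot\grad v+\nu\Delta\varphi=0,\qquad\varphi(t)=\phi,
\end{equation*}
backward on $[s,t]$. Then $\varphi$ is divergence free, and \eqref{e:ns} shows that $\int v\cdot\varphi$ is constant in $r$. By It\^o's formula, $(\grad X_{s,r})^{-1}\varphi(X_{s,r},r)$ is a martingale. Hence
\begin{equation*}
\int v(t)\cdot\phi=\E\int v(s)\cdot(\grad X_{s,t})^{-1}(\phi\circ X_{s,t})=\E\int(\gradt A_{s,t})\,(v(s)\circ A_{s,t})\cdot\phi .
\end{equation*}
Now $A_{s,t}=X_s\circ A_t$. As $s\to0$, almost surely $X_s$ tends to the identity and $\grad X_s\to\Id$ in $L^\infty$, while $v(s)\to u_0$ uniformly. Dominated convergence gives \eqref{e:weber}.

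Uniqueness follows from the contraction argument of \cite{iyer}, carried out in $L^2$. Let $v_1,v_2$ be two solutions, with flows $X_1,X_2$ and inverses $A_1,A_2$. Because $\PP$ annihilates gradients,
\begin{equation*}
v_1-v_2=\E\,\PP\big[(\gradt A_1)(u_0\circ A_1-u_0\circ A_2)-\gradt(u_0\circ A_2)\,(A_1-A_2)\big].
\end{equation*}
Also $(A_1-A_2)\circ X_2=A_1\circ X_2-A_1\circ X_1$. Therefore, with deterministic constants depending on the two solutions,
\begin{equation*}
\norm{v_1-v_2}_{L^2}\le C\,\E\norm{A_1-A_2}_{L^2}\le C\,\E\norm{X_1-X_2}_{L^2}\le C\int_0^t\norm{v_1-v_2}_{L^2}.
\end{equation*}
The last step is Gronwall's lemma for \eqref{e:X}. It follows that $v_1=v_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:stoch}]
Assume (i), and let $\nu>0$. We apply Theorem \ref{t:local} after the rescaling \eqref{e:scaling}, with $m$ so large that $cm^2/\nu\ge T$. Undoing the rescaling, we find that $T_\nu>T'=\min\{T,c/M\}$, and that on $[0,T']$
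\begin{equation*}
\norm{\grad v}_\infty\le CM,\qquad\norm{v-u}_\infty\le CM\sqrt{\nu t}.
\end{equation*}
The mean of $v$ is conserved, so $\norm{v}_\infty\le CM$ as well. By Lemma \ref{l:equiv}, $v$ is the unique solution of \eqref{e:X}--\eqref{e:weber}.

Conversely, assume (ii). By Lemma \ref{l:equiv} the given solutions agree with the strong solutions while both exist. Then (F1) forces $T_\nu>T'$, and (i) follows from the converse part of Theorem \ref{t:local}.
\end{proof}

\section{Existence up to the lifespan of the Euler solution.}\label{s:global}

The term $tK^2$ in \eqref{e:apriori} limits the preceding argument to short times. In two dimensions we get around it with a logarithmic inequality. For $C^1$ solutions we get around it by subtracting the boundary layer.

\begin{proof}[Proof of Theorem \ref{t:global}, case {\upshape(a)}]
When $d=2$ we have $v=\grad^\perp\Delta^{-1}\curl v+v_h$. Here $\Delta^{-1}$ is the Dirichlet or periodic inverse, and $v_h$ is the $L^2$ projection of $v$ on a finite dimensional space of smooth harmonic fields. The operator $\grad^2\Delta^{-1}$ is bounded on $L^2$, and by (F3) it has a Calder\'on-Zygmund kernel. So the mean oscillation of $\grad v$ over the intersection of $\Omega$ with any ball centered in $\Ob$ is at most $C(\norm{\curl v}_\infty+\norm{v}_\infty)$. Consequently, for $r_1\le r_2\le1$,
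\begin{equation}\label{e:bmo}
\Big|\int(\vartheta_{x,r_1}-\vartheta_{x,r_2})\grad v\Big|\le C\big(\norm{\curl v}_\infty+\norm{v}_\infty\big)\Big(1+\log\frac{r_2}{r_1}\Big).
\end{equation}

Let $K_1>2C_1M$ be a constant to be chosen. Consider the times $t\le T$, $t<T_\nu$, at which $K(t)\le K_1$. By \eqref{e:short} they form a nontrivial interval. If $\nu$ is small in terms of $K_1,M,T$, then on this interval \eqref{e:apriori} holds and $\norm{v}_\infty\le M+1$. The vorticity satisfies $\LL\curl v=0$, is continuous in $L^2$ at $t=0$, and is bounded by $C|v|$ on $\del\Omega$. By the maximum principle, $\norm{\curl v}_\infty\le C(M+1)$. Put
\begin{equation*}
D=2+C_0e^{C_0\Lambda}(M+TK^2+K),\qquad r_1=\delta D^{-2},\qquad r_2=\delta D^{2/3}.
\end{equation*}
For small $\nu$ we have $r_2\le1$. By \eqref{e:apriori},
\begin{gather*}
\Big|\grad v(x)-\int\vartheta_{x,r_1}\grad v\Big|\le N\,(r_1/\delta)^{1/2}\le1,\\
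\Big|\int\vartheta_{x,r_2}\grad v\Big|\le M+Cr_2^{-3/2}\norm{v-u}_*\le M+C .
\end{gather*}
Since $D$ is nondecreasing in $t$, \eqref{e:bmo} now gives $K\le C(M+1)(1+\log D)$. We have $\Lambda\le\int_0^tK+T(M+1)$, and the term $\log(1+K)$ can be absorbed on the left. Hence
\begin{equation*}
K(t)\le C'\Big(1+\int_0^tK\Big),
\end{equation*}
where $C'=C'(\Omega,\kappa,M,T)$ does not depend on $K_1$. Thus $K\le C'e^{C'T}$. We choose $K_1$ larger than this number. By continuity and (F1), $T_\nu>T$ and $K(T)\le K_1$. The rate follows from \eqref{e:apriori}.
\end{proof}

We turn to case (b), and assume that $\grad u$ is continuous. From now on $C$ may also depend on $M$ and $T$. We write $\omega=\curl u$, $\xi^E=\omega-\BB u$ and $D_t=\del_t+u\cdot\grad$. By Lemma \ref{l:pressure}, $\NN(u)$ is continuous and $u$ is $C^1$ in $(x,t)$. The vorticity equation gives
\begin{equation}\label{e:xiE}
D_t\xi^E=\omega\cdot\grad u+\NN(u)
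\end{equation}
in distributions. The flow of $u$ is $C^1$ and the right side is continuous, so \eqref{e:xiE} holds classically along every trajectory in $\Omega$. By continuity it also holds along trajectories in $\del\Omega$.

Near $\del\Omega$ let $\Pi=\Id-n\otimes n$ and $\lambda=(u\cdot n)/\rho$. Since $u\cdot n$ is $C^1$ and vanishes on $\del\Omega$, the function $\lambda$ is continuous up to the boundary, where $\grad(u\cdot n)=\lambda n$. As $\grad n$ is symmetric, this reads
\begin{equation}\label{e:normal}
u\cdot\grad n=\lambda n-(\gradt u)n\qquad\text{on }\del\Omega .
\end{equation}

\begin{lemma}\label{l:profile}
Let $\gamma$ be a trajectory of $u$ in $\del\Omega$. Evaluate $G=\grad u$, $n$, $\lambda$, $\omega$ and $\xi^E$ at $(\gamma(t),t)$. There is a field $V(z,t)\perp n$, defined for $z\ge0$ and $0<t\le T$, such that
\begin{gather}
\label{e:profile}(\del_t+\lambda z\del_z-\del_z^2)V+GV=2(n\cdot GV)n,\qquad\del_zV(0,t)=n\times\xi^E,\\
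\label{e:decay}|\del_z^kV|\le Ct^{(1-k)/2}e^{-2z/\sqrt t},\qquad k=0,1,2 .
\end{gather}
Both $V$ and $\del_zV$ are $C^1$ in $t$ and $C^2$ in $z$, and $\Theta=n\times\del_zV$ satisfies
\begin{equation}\label{e:Theta}
(\del_t+\lambda z\del_z-\del_z^2)\Theta=G\Theta+(\omega\cdot n)\del_zV,\qquad\Theta(0,t)=-\Pi\xi^E .
\end{equation}
\end{lemma}

\begin{proof}
Let $F'=-(\Id-2n\otimes n)GF$ with $F(0)=\Id$. By \eqref{e:normal}, $n'=\lambda n-G^{\mathrm t}n$. Hence $(n\cdot Fa)'=\lambda\,n\cdot Fa$ for each fixed vector $a$, and $F(t)$ maps $n(0)^\perp$ onto $n(t)^\perp$. Put $\mu=\exp(-\int_0^t\lambda)$ and $\tau=\int_0^t\mu^2$, and define $f(\tau)=\mu^{-1}F^{-1}(n\times\xi^E)\in n(0)^\perp$. By \eqref{e:xiE}, $f$ is $C^1$ with $|f|+|f'|\le C$. The function
\begin{equation*}
W(y,\tau)=f(0)\erfc\Big(\frac{y}{2\sqrt\tau}\Big)+\int_0^\tau f'(\tau')\erfc\Big(\frac{y}{2\sqrt{\tau-\tau'}}\Big)\,d\tau'
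\end{equation*}
solves the heat equation classically on $y\ge0$, $\tau>0$, with boundary value $f$. Then $V(z,t)=-F(t)\int_{\mu z}^\infty W(y,\tau)\,dy$ solves \eqref{e:profile}. The bounds \eqref{e:decay} follow from the Gaussian decay of $\erfc$, since $\tau$ is comparable to $t$.

Differentiate \eqref{e:profile} in $z$, take the cross product with $n$, and use the formula for $n'$. This gives
\begin{equation*}
(\del_t+\lambda z\del_z-\del_z^2)\Theta=-(G^{\mathrm t}n)\times\del_zV-n\times G\del_zV .
\end{equation*}
For any vector $a$ we have $Ga=G^{\mathrm t}a+\omega\times a$. Since $G$ is traceless, we also have $(G^{\mathrm t}n)\times a+n\times G^{\mathrm t}a=-G(n\times a)$. Taking $a=\del_zV\perp n$ yields \eqref{e:Theta}.
\end{proof}

The profiles need not be differentiable in $\gamma$, so we patch together finitely many of them. The patching depends on a small parameter $\eps$. We write $O_\eps(\cdot)$ and $C_\eps$ for bounds that may depend on $\eps$ and $u$, but not on $\nu,x,t$. We write $\oo$ for a quantity that tends to zero with $\eps$, uniformly in $\nu,x,t$.

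\begin{lemma}\label{l:corrector}
For small $\eps>0$ and $\nu T\le1$, there are an admissible field $b$ and a field $\Xi\in C([0,T],L^2)$, both $C^1$ in $t$ and $C^2$ in $x$ for $t>0$, such that, with $\tilde u=u+b$,
\begin{gather}
\label{e:b}|\grad b|+|b|/\delta\le Ce^{-\rho/\delta}+C_\eps\delta,\\
\label{e:Xi}\norm{\Xi-\curl b}_\Lip\le C_\eps,\qquad|\grad\Xi|\le C/\delta+C_\eps,\qquad\Xi(0)=\xi^E(0)+\oo,\\
\label{e:Xibdry}\Xi\times n=0\quad\text{and}\quad|n\cdot\del_n\Xi|\le C_\eps\quad\text{on }\del\Omega,\\
\label{e:res1}\norm{\PP(\del_tb+\tilde u\cdot\grad b+b\cdot\grad u-\nu\Delta b)}_*\le\oo\,\delta^{3/2}+C_\eps\nu,\\
\label{e:res2}(\del_t+\tilde u\cdot\grad-\nu\Delta)\Xi=(\curl\tilde u)\cdot\grad\tilde u+\NN(u)+\oo+O_\eps(\sqrt{\nu/t}).
\end{gather}
\end{lemma}

\begin{proof}
Cover $\Ob$ by finitely many small balls, each either centered on $\del\Omega$ or compactly contained in $\Omega$. Let $\gamma_j$ be the trajectories of their centers. Transport a subordinate smooth partition of unity by the flow of $u$. This gives $C^1$ functions annihilated by $D_t$. Approximating them in $C^1(\Ob\times[0,T])$, we obtain smooth functions $\chi_j$ with
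\begin{equation*}
\Big|1-\sum\chi_j\Big|+\sum|D_t\chi_j|\le\eps,\qquad\sum|\chi_j|\le2,\qquad|x-\gamma_j(t)|\le\eps\ \text{ on the support of }\chi_j .
\end{equation*}
We also arrange that $\chi_j$ vanishes near $\del\Omega$ when $\gamma_j$ is an interior trajectory.

A subscript $j$ on $n$, $G$ or $\xi^E$ will mean evaluation at $(\gamma_j(t),t)$. For a boundary trajectory let $V_j$ be given by Lemma \ref{l:profile}, and set
\begin{gather*}
\psi_j(z,t)=\int_0^zV_j(z',t)\,dz',\\
\Xi_j(x,z,t)=n(x)\times\big(\del_zV_j(z,t)-\del_zV_j(0,t)\big)+(\xi^E_j\cdot n_j)\,n(x).
\end{gather*}
For an interior trajectory set $V_j=\psi_j=\Theta_j=0$ and $\Xi_j=\xi^E_j$. In both cases
\begin{equation}\label{e:center}
\Xi_j(\gamma_j(t),z,t)=\xi^E_j+\Theta_j(z,t).
\end{equation}
With $z=\rho(x)/\sqrt\nu$, we define
\begin{equation*}
b=\nu\curl\sum\chi_j\,\psi_j\times n,\qquad\Xi=\sum\chi_j\,\Xi_j .
\end{equation*}
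The field $b$ is admissible, because its vector potential vanishes on $\del\Omega$. When $d=2$ it is planar. For a function of $(x,z,t)$ evaluated at $z=\rho/\sqrt\nu$, the chain rule replaces $\grad$ by $\grad_x+\nu^{-1/2}n\,\del_z$, and $D_t$ by $\del_t+u\cdot\grad_x+\lambda z\del_z$.

\smallskip\emph{Size.} We have
\begin{equation*}
b=\sqrt\nu\sum\chi_j\Pi V_j+\nu\sum c_j(x,t)\psi_j,
\end{equation*}
where the $c_j$ are smooth matrices independent of $\nu$. By \eqref{e:profile} and \eqref{e:decay}, $|\psi_j|+z|V_j|\le Ct$ and $|\del_t\psi_j|\le C$. Hence
\begin{equation}\label{e:gradb}
\begin{gathered}
\grad b=\sum\chi_j(\Pi\del_zV_j)\otimes n+O_\eps(\delta),\qquad b\cdot n=O_\eps(\delta^2),\\
\curl b=\sum\chi_j\,n\times\del_zV_j+O_\eps(\delta).
\end{gathered}
\end{equation}
The last remainder is a combination of the $\sqrt\nu V_j$ and $\nu\psi_j$ with smooth coefficients, so its gradient is $O_\eps(1)$. Now \eqref{e:b} and \eqref{e:Xi} follow from \eqref{e:decay} and \eqref{e:center}. Since $\Xi_j$ is normal at $z=0$ and $\del_z\Xi_j\perp n$, we also get \eqref{e:Xibdry}.

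\smallskip\emph{The velocity residual.} By \eqref{e:gradb}, $b\cdot\grad b=O_\eps(\nu)$. Up to $O_\eps(\nu)$, the field to which $\PP$ is applied in \eqref{e:res1} is therefore
\begin{equation*}
\sqrt\nu\sum(D_t\chi_j)\Pi V_j+\sqrt\nu\sum\chi_j\big\{\Pi(\del_t+\lambda z\del_z-\del_z^2)V_j+(u\cdot\grad\Pi)V_j+(\grad u)\Pi V_j\big\}.
\end{equation*}
By \eqref{e:profile} and \eqref{e:decay}, each of $V_j$, $z\del_zV_j$ and $(\del_t-\del_z^2)V_j$ is bounded by $C\sqrt t\,e^{-\rho/\delta}$. Their coefficients in the braces are uniformly continuous in $x$. At $x=\gamma_j(t)$, with $z$ held fixed, the braces equal $2(n_j\cdot G_jV_j)n_j$. This follows from \eqref{e:profile} and the time derivative of the identity $\Pi(\gamma_j)V_j=V_j$. So the displayed field equals
\begin{equation*}
2\sqrt\nu\sum\chi_j(n_j\cdot G_jV_j)\,n(x)+\oo\,\delta e^{-\rho/\delta}.
\end{equation*}
The first term is the gradient of $2\nu\sum\chi_j\,n_j\cdot G_j\psi_j$, up to $O_\eps(\nu)$. Thus \eqref{e:res1} follows from Lemmas \ref{l:leray} and \ref{l:basic}(c).

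\smallskip\emph{The vorticity residual.} By \eqref{e:gradb} and \eqref{e:decay}, $b\cdot\grad\Xi=O_\eps(\delta)$. The left side of \eqref{e:res2} is therefore
\begin{equation*}
\sum\chi_j\,(\del_t+u\cdot\grad_x+\lambda z\del_z-\del_z^2)\Xi_j+\oo+O_\eps(\sqrt{\nu/t}).
\end{equation*}
The quantities $\del_zV_j$, $z\del_z^2V_j$ and $(\del_t-\del_z^2)\del_zV_j$ are bounded by $C$, and so are $\xi^E_j$, $n_j$ and their time derivatives. Hence, at the cost of an error $\oo$, we may evaluate the factor multiplying $\chi_j$ at $x=\gamma_j(t)$, again with $z$ fixed. By \eqref{e:center}, \eqref{e:xiE} and \eqref{e:Theta}, its value there is that of
\begin{equation*}
\omega\cdot\grad u+\NN(u)+(\grad u)(n\times\del_zV_j)+(\omega\cdot n)\Pi\del_zV_j .
\end{equation*}
Evaluating this expression at $x$ instead costs another $\oo$. On the other hand, \eqref{e:gradb} gives
\begin{equation*}
(\curl\tilde u)\cdot\grad\tilde u=\omega\cdot\grad u+\sum\chi_j\big\{(\grad u)(n\times\del_zV_j)+(\omega\cdot n)\Pi\del_zV_j\big\}+O_\eps(\delta).
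\end{equation*}
This proves \eqref{e:res2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:global}, case {\upshape(b)}]
Let $C_2$ be the constant $C$ of \eqref{e:b}, and let $K_1=2C_1M+C_2+2$. We work on the interval of times $t\le T$, $t<T_\nu$, at which $K(t)\le K_1$. It is nontrivial by \eqref{e:short}. For small $\nu$, Proposition \ref{p:apriori} gives
\begin{equation}\label{e:known}
\norm{v-u}_\infty\le C\delta,\qquad\norm{v}_{1,1/2}\le C\delta^{-1/2}
\end{equation}
on this interval. We let $\beta$ stand for any nonnegative number, depending on $\eps$ and $\nu$ but not on $t$, such that $\lim_{\eps\to0}\limsup_{\nu\to0}\beta=0$. Given $\eps$, we always take $\nu$ so small that $C_\eps\delta(T)\le1$ in \eqref{e:b} and \eqref{e:Xi}. Put
\begin{equation*}
w=v-\tilde u,\qquad\eta=\xi-\Xi,\qquad Y(t)=\sup_{0<s\le t}\norm{\eta(s)}_{(\delta(s))} .
\end{equation*}
By \eqref{e:known}, \eqref{e:b} and \eqref{e:Xi}, $Y$ is bounded.

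We first bound $w$ in terms of $Y$. Since $\curl(v-b)=\eta+\BB v+(\Xi-\curl b)$, (F2) and \eqref{e:Xi} give
\begin{equation}\label{e:v-b}
\delta^{1/2}\norm{v-b}_{1,1/2}\le CY+\beta .
\end{equation}
Let $R$ be the field to which $\PP$ is applied in \eqref{e:res1}. Then
\begin{equation*}
\del_tw+\PP(v\cdot\grad w+w\cdot\grad\tilde u)=\nu\PP\Delta(v-b)-\PP R,\qquad w(0)=0 .
\end{equation*}
By \eqref{e:v-b} and \eqref{e:res1}, the right side has $\norm{\cdot}_*$ norm at most $\nu\delta^{-1/2}(CY+\beta)$. Proposition \ref{p:stab} gives $\norm{w}_*\le\delta^{3/2}(CY+\beta)$. Since $\grad u$ is uniformly continuous,
\begin{equation*}
\osc_\delta\grad w\le\osc_\delta\grad(v-b)+\osc_\delta\grad u\le CY+\beta .
\end{equation*}
So Lemma \ref{l:basic}(d) yields
\begin{equation}\label{e:wY}
\norm{\grad w}_\infty+\norm{w}_\infty/\delta\le CY+\beta .
\end{equation}

Next we bound $Y$. Subtracting \eqref{e:res2} from the equation in \eqref{e:xi}, and using \eqref{e:known},
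\begin{multline*}
\norm{\LL\eta}_\infty\le\norm{(\curl v)\cdot\grad v-(\curl\tilde u)\cdot\grad\tilde u}_\infty+\norm{w\cdot\grad\Xi}_\infty\\
+\norm{\NN(v)-\NN(u)}_\infty+\beta t^{-1/2}.
\end{multline*}
The first two terms are at most $CY+\beta$, by \eqref{e:wY} and \eqref{e:Xi}. The third is at most $\beta$, by \eqref{e:known} and Lemma \ref{l:pressure}. We also have $\norm{\eta(0)}_\infty\le\beta$, and on $\del\Omega$ we have $\eta\times n=0$ and $|n\cdot\del_n\eta|\le C_\eps$. Proposition \ref{p:smooth} and the Cauchy-Schwarz inequality now give
\begin{equation*}
\norm{\eta(t)}_{(\delta(t))}\le\beta+C\int_0^t\Big(\frac{t}{t-s}\Big)^{1/4}Y(s)\,ds\le\beta+C\Big(\int_0^tY^2\Big)^{1/2}.
\end{equation*}
Hence $Y(t)^2\le\beta+C\int_0^tY^2$, and Gronwall's lemma gives $Y\le\beta$.

Combining this with \eqref{e:wY} and \eqref{e:b},
\begin{equation}\label{e:final}
|\grad(v-u)|+|v-u|/\delta\le C_2e^{-\rho/\delta}+\beta .
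\end{equation}
Choose $\eps$, and then $\nu_0$, so that for $\nu\le\nu_0$ this $\beta$ and the bound $C\delta$ in \eqref{e:known} are at most $\frac12$. Then $K(t)\le M+C_2+1<K_1$ on our interval. By continuity and (F1), $T_\nu>T$ and the interval is all of $(0,T]$. So \eqref{e:global} follows from \eqref{e:known}. Finally, the left side of \eqref{e:final} and the constant $C_2$ do not depend on $\eps$. Letting $\nu\to0$ and then $\eps\to0$ gives \eqref{e:c1}.
\end{proof}

It remains to show that the rate cannot be improved.

\begin{proof}[Proof of Proposition \ref{p:sharp}]
For (i), let $u$ be the steady shear flow whose first component is $\dist(x_2,\Z)$ and whose other components vanish. Then $u_\nu=e^{\nu t\Delta}u_0$. At $x_2=0$ we have $u=0$, while $|u_\nu|=\E\dist(\sqrt{2\nu t}\,Z,\Z)$ with $Z$ a standard Gaussian. This is at least $c\sqrt{\nu t}$ when $\nu t\le1$.

For (ii), fix $t>0$ and let $w=u_\nu(t)-u(t)$. Suppose that $\norm{w}_\infty\le\theta^2\delta$ along a sequence $\nu\to0$, with $0<\theta\to0$. Comparing $\grad w(x)$ with $\int\vartheta_{x,\theta\delta}\grad w$, and using \eqref{e:known}, we find
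\begin{equation*}
\norm{\grad w}_\infty\le C\theta+C\theta^{1/2}+\osc_\delta\grad u(t)\longrightarrow0 .
\end{equation*}
So $u_\nu(t)\to u(t)$ in $C^1(\Ob)$ along the sequence, and $u(t)$ satisfies \eqref{e:navier}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ad} H.~Abidi and R.~Danchin, \emph{Optimal bounds for the inviscid limit of Navier-Stokes equations}, Asymptot. Anal. \textbf{38} (2004), 35--46.

\bibitem{adn} S.~Agmon, A.~Douglis and L.~Nirenberg, \emph{Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions I, II}, Comm. Pure Appl. Math. \textbf{12} (1959), 623--727; \textbf{17} (1964), 35--92.

\bibitem{aydin} M.~S.~Ayd{\i}n, \emph{Inviscid limit on $L^p$-based Sobolev conormal spaces for the 3D Navier-Stokes equations with the Navier boundary conditions}, arXiv:2502.03599.

\bibitem{ak} M.~S.~Ayd{\i}n and I.~Kukavica, \emph{Uniform bounds and the inviscid limit for the Navier-Stokes equations with Navier boundary conditions}, arXiv:2404.17111.

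\bibitem{bcd} H.~Bahouri, J.-Y.~Chemin and R.~Danchin, \emph{Fourier analysis and nonlinear partial differential equations}, Springer, 2011.

\bibitem{bl} J.~Bourgain and D.~Li, \emph{Strong illposedness of the incompressible Euler equation in integer $C^m$ spaces}, Geom. Funct. Anal. \textbf{25} (2015), 1--86.

\bibitem{cmr} T.~Clopeau, A.~Mikeli\'c and R.~Robert, \emph{On the vanishing viscosity limit for the 2D incompressible Navier-Stokes equations with the friction type boundary conditions}, Nonlinearity \textbf{11} (1998), 1625--1636.

\bibitem{const} P.~Constantin, \emph{Note on loss of regularity for solutions of the 3-D incompressible Euler and related equations}, Comm. Math. Phys. \textbf{104} (1986), 311--326.

\bibitem{ci} P.~Constantin and G.~Iyer, \emph{A stochastic Lagrangian representation of the three-dimensional incompressible Navier-Stokes equations}, Comm. Pure Appl. Math. \textbf{61} (2008), 330--345.

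\bibitem{ci2} P.~Constantin and G.~Iyer, \emph{A stochastic-Lagrangian approach to the Navier-Stokes equations in domains with boundary}, Ann. Appl. Probab. \textbf{21} (2011), 1466--1492.

\bibitem{danchin} R.~Danchin, \emph{Poches de tourbillon visqueuses}, J. Math. Pures Appl. \textbf{76} (1997), 609--647.

\bibitem{depauw} N.~Depauw, \emph{Poche de tourbillon pour Euler 2D dans un ouvert \`a bord}, J. Math. Pures Appl. \textbf{78} (1999), 313--351.

\bibitem{dutrifoy} A.~Dutrifoy, \emph{On 3-D vortex patches in bounded domains}, Comm. Partial Differential Equations \textbf{28} (2003), 1237--1263.

\bibitem{em} T.~M.~Elgindi and N.~Masmoudi, \emph{$L^\infty$ ill-posedness for a class of equations arising in hydrodynamics}, Arch. Ration. Mech. Anal. \textbf{235} (2020), 1979--2025.

\bibitem{gst} O.~Glass, F.~Sueur and T.~Takahashi, \emph{Smoothness of the motion of a rigid body immersed in an incompressible perfect fluid}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{45} (2012), 1--51.

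\bibitem{gly} Z.~Guo, J.~Li and Z.~Yin, \emph{Local well-posedness of the incompressible Euler equations in $B^1_{\infty,1}$ and the inviscid limit of the Navier-Stokes equations}, J. Funct. Anal. \textbf{276} (2019), 2821--2830.

\bibitem{henry} D.~Henry, \emph{Geometric theory of semilinear parabolic equations}, Lecture Notes in Math. \textbf{840}, Springer, 1981.

\bibitem{hmidi} T.~Hmidi, \emph{R\'egularit\'e h\"old\'erienne des poches de tourbillon visqueuses}, J. Math. Pures Appl. \textbf{84} (2005), 1455--1495.

\bibitem{ip} D.~Iftimie and G.~Planas, \emph{Inviscid limits for the Navier-Stokes equations with Navier friction boundary conditions}, Nonlinearity \textbf{19} (2006), 899--918.

\bibitem{is} D.~Iftimie and F.~Sueur, \emph{Viscous boundary layers for the Navier-Stokes equations with the Navier slip conditions}, Arch. Ration. Mech. Anal. \textbf{199} (2011), 145--175.

\bibitem{iyer} G.~Iyer, \emph{A stochastic perturbation of inviscid flows}, Comm. Math. Phys. \textbf{266} (2006), 631--645; arXiv:math/0505066.

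\bibitem{jw} Q.~Jiu and Y.~Wang, \emph{Inviscid limit for vortex patches in a bounded domain}, arXiv:1004.4033.

\bibitem{koch} H.~Koch, \emph{Transport and instability for perfect fluids}, Math. Ann. \textbf{323} (2002), 491--523.

\bibitem{kras} Ju.~P.~Krasovski\u{\i}, \emph{Isolation of singularities of the Green's function}, Math. USSR-Izv. \textbf{1} (1967), 935--966.

\bibitem{masmoudi} N.~Masmoudi, \emph{Remarks about the inviscid limit of the Navier-Stokes system}, Comm. Math. Phys. \textbf{270} (2007), 777--788.

\bibitem{mr} N.~Masmoudi and F.~Rousset, \emph{Uniform regularity for the Navier-Stokes equation with Navier boundary condition}, Arch. Ration. Mech. Anal. \textbf{203} (2012), 529--575.

\bibitem{pw} J.~Pr\"uss and M.~Wilke, \emph{On critical spaces for the Navier-Stokes equations}, J. Math. Fluid Mech. \textbf{20} (2018), 733--755.

\bibitem{xx} Y.~Xiao and Z.~Xin, \emph{On the inviscid limit of the 3D Navier-Stokes equations with generalized Navier-slip boundary conditions}, arXiv:1301.0693.

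\bibitem{zhang} X.~Zhang, \emph{Stochastic differential equations with Sobolev diffusion and singular drift and applications}, Ann. Appl. Probab. \textbf{26} (2016), 2697--2732.

\end{thebibliography}
\end{document}
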